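\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathbf{A}}
\newcommand{\cB}{\mathbf{B}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cD}{\mathbf{D}}
\newcommand{\cE}{\mathbf{E}}
\newcommand{\cK}{\mathbf{K}}
\newcommand{\cM}{\mathbf{M}}
\newcommand{\cP}{\mathbf{P}}
\newcommand{\cT}{\mathbf{T}}
\newcommand{\fF}{\mathsf{F}}
\newcommand{\fH}{\mathsf{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
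\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Tel}{\mathrm{Tel}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}[1]{\langle G\rangle^{#1}}

\begin{document}

\title[Enhancements and lifts in finite arity]{Enhancements and lifts of exact functors are determined in finite arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cT$ be a triangulated category over a field with a bounded, weakly approximable generator whose endomorphisms have countable dimension. We prove that the existence of a dg enhancement of $\cT$, the quasi-equivalence of two enhancements and the existence of a lift of a bounded exact functor are all decided by the $A_\infty$ operations of arity at most $N$. The integer $N$ is an explicit linear function of constants which are visible at the triangulated level. This applies to perfect complexes on all schemes of finite type and to all Ext-finite categories with a strong generator. As applications we characterize Fourier--Mukai functors, and we show that the $A_\infty$ algebra of an approximable generator is determined by finitely many of its products.
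\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Three questions govern the relation between triangulated categories and dg categories over a field $\K$ (see the survey \cite{CS}). Does a given triangulated category have an enhancement? Are two given enhancements quasi-equivalent? Does a given exact functor lift to the enhancements? For derived categories of schemes, the last question asks whether the functor is of Fourier--Mukai type.

Canonaco, Ornaghi and Stellari \cite{COS} proved that the homotopy category of dg categories is equivalent to the category of $A_\infty$ categories and $A_\infty$ functors, the latter taken up to the relation $\approx$ of natural isomorphism. So each of the three questions asks for an infinite sequence of multilinear maps satisfying an infinite system of equations. The triangulated structure sees only the beginning of this sequence.

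Stopping at arity $N$ gives the notions of $A_N$ category and $A_N$ functor. Rizzardo and Van den Bergh \cite{RVdB} showed that a pretriangulated $A_N$ category already has a triangulated homotopy category when $N\ge13$. They used this to construct linear triangulated categories without a dg enhancement. Their examples have $A_N$ enhancements with $N$ as large as one likes, so no universal value of $N$ can replace $N=\infty$.

We show that, for a large class of categories, all three questions are nevertheless decided at a finite stage, and that a sufficient stage can be read off from the triangulated category. The hypothesis is the existence of a \emph{$c$-generator} (Definition \ref{def:gen}). This is a classical generator whose graded endomorphism algebra has countable dimension and lies in degrees $[-c,c]$, and which satisfies a form of Neeman's weak approximability \cite{N1} with constant $c$. The definition does not mention enhancements. The following categories have a $c$-generator for some $c$:
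\begin{itemize}
\item perfect complexes on any scheme of finite type over $\K$, possibly with supports; for a quasi-projective scheme of dimension $e\ge1$, without supports, one can take $c=2e$;
\item Ext-finite triangulated categories with a strong generator, in particular all admissible subcategories of derived categories of smooth proper varieties;
\item perfect modules over a dg algebra whose cohomology is bounded, of countable dimension and zero in positive degrees.
\end{itemize}

\begin{thmInt}\label{thm:A}
Let $\cT$ be a triangulated category with a $c$-generator $G$.
\begin{itemize}
\item[(i)] {\rm(Existence)} If $N\ge12c+24$, every $A_N$ enhancement of $\cT$ is $A_{3c+5}$ equivalent to a dg enhancement. In particular, $\cT$ has a dg enhancement if and only if it has an $A_N$ enhancement.
\item[(ii)] {\rm(Lifting)} Let $\cA$ be an $A_\infty$ enhancement of $\cT$, let $\cB$ be a pretriangulated $A_\infty$ category, and let $b\ge0$ and $N\ge4b+8c+24$. For every $A_N$ functor $\fF\colon\cA\to\cB$ such that $H^j\cB(\fF G,\fF G)=0$ for $j<-b$, there is an $A_\infty$ functor $\widetilde\fF\colon\cA\to\cB$ with $H(\widetilde\fF)\cong H(\fF)$. Moreover, two $A_\infty$ functors which satisfy this bound and agree up to arity $N$ are isomorphic.
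\item[(iii)] {\rm(Uniqueness)} If $N\ge12c+24$, two $A_\infty$ enhancements of $\cT$ are quasi-equivalent if and only if some $A_N$ functor between them induces an equivalence on cohomology.
\end{itemize}
\end{thmInt}

No smoothness or properness is assumed, and the characteristic of $\K$ is arbitrary. We have not optimized the constants, but the linear growth in $b$ is necessary (Example \ref{ex:sharp}). The theorem says nothing about periodic categories, such as ungraded matrix factorizations.

Part (ii) gives a criterion for Fourier--Mukai functors (Corollary \ref{cor:FM}). Let $X$ and $Y$ be quasi-projective schemes, with arbitrary singularities, and let $e=\dim X\ge1$. An exact functor $\Perf(X)\to\cD^b(\mathrm{coh}\,Y)$ is of Fourier--Mukai type if and only if it lifts to an $A_N$ functor for $N=4b+16e+24$. Here $b$ is the cohomological width of the image of one explicit vector bundle.

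\medskip

Theorem \ref{thm:A} uses the operations between all the objects of $\cT$. In practice one knows only the $A_\infty$ algebra of a generator. This is enough when the generator has finite \emph{length}, which corresponds to approximability in place of weak approximability.

\begin{thmInt}\label{thm:B}
Let $G$ be a $c$-generator of length at most $d$ in a triangulated category with an $A_\infty$ enhancement. Let $A=(\Hom^*(G,G),m^2,m^3,\ldots)$ be a minimal model of its endomorphism algebra. Then every $A_\infty$ structure on the same graded vector space which agrees with $A$ up to arity $6d(c+1)$ is isomorphic to $A$, by an isomorphism whose linear part is the identity.
\end{thmInt}

For instance, the dg category of perfect complexes on a quasi-projective scheme of dimension $e\ge1$ is determined by the products of arity at most $6(e+1)^2(2e+1)$ on the Ext algebra of a sum of $e+1$ line bundles. This bound depends neither on the degree nor on the singularities.

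\subsection*{Related work}

Pretriangulated $A_N$ categories were introduced in \cite{RVdB}. Truncated structures also underlie the non-Fourier--Mukai functor of \cite{RVdBN} and the non-unique enhancements of \cite{RSVdB}. These papers produce truncated structures which do not extend. Theorem \ref{thm:A} goes in the opposite direction: it bounds the arity in which this can happen. The uniqueness theorems of \cite{LO,CNS} need no higher operations at all, but they concern categories built from abelian categories and schemes.

The closest precedent for Theorem \ref{thm:B} is due to To\"en \cite{To2}. He proved that smooth and proper $A_\infty$ algebras of fixed type and bounded cohomological dimension are determined by finitely many products. There both structures are assumed to be smooth and proper. Here neither is, and the bound is explicit and depends only on the triangulated category.

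It is classical that obstructions vanish for degree reasons when the source lies in non-positive degrees and the target is bounded below (see, e.g., \cite{Ke}). A pretriangulated category is very far from this situation. Our main point is that it acquires both properties, for a modified degree, once its objects are suitably filtered. Passing to filtered objects is an idea from the construction of realization functors \cite{Be} and of weight complexes \cite{Bo}. The filtrations are those of the compactly generated co-t-structures of Pauksztello \cite{Pa}. We construct them with a bounded number of cones, so that they make sense in an $A_N$ category, and we use weak approximability to bound their graded pieces.

\subsection*{Plan of the paper}

Section \ref{sec:prelim} recalls $A_n$ categories, proves two lemmas on weighted structures, and introduces $c$-generators together with the examples above. The filtrations are constructed in Section \ref{sec:filt}. Theorem \ref{thm:A} is proved in Section \ref{sec:A} and Theorem \ref{thm:B} in Section \ref{sec:B}.

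\subsection*{Notation and conventions}

All categories and functors are linear over the field $\K$. Categories are small, apart from the derived categories with coproducts which occur in examples. Gradings are cohomological. Finite sets count as countable. A morphism without a specified degree has degree $0$.

\section{Preliminaries on $A_n$ categories and generators}\label{sec:prelim}

We refer to \cite{RVdB} for $A_n$ categories, and to \cite{Sei} for twisted complexes and $A_\infty$ modules. Signs play no role in what follows.

\subsection{$A_n$ categories and twisted complexes}\label{subsec:An}

Let $3\le n\le\infty$. An \emph{$A_n$ category} $\cA$ has operations $m^k$ of degree $2-k$, for $k\le n$, satisfying the $A_\infty$ relations with at most $n$ inputs. An \emph{$A_n$ functor} $\fF$ has components $\fF^k$ of degree $1-k$, for $k\le n$, satisfying the $A_\infty$ functor relations with at most $n$ inputs. They induce a graded category $H(\cA)$ and a graded functor $H(\fF)$. As in \cite{RVdB}, the enhancements and functors in our statements are strictly unital. Auxiliary ones obtained by homotopy transfer are only required to be cohomologically unital.

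Enlarge $\cA$ by formal shifts and formal countable direct sums. The morphisms of a given degree from $\bigoplus_iX_i$ to $\bigoplus_jY_j$ are the elements of $\prod_i\bigoplus_j\cA(X_i,Y_j)$ of that degree. A \emph{twisted complex with $\ell$ layers} is a sum $V_1\oplus\cdots\oplus V_\ell$ of such objects, with a strictly triangular endomorphism $\delta$ of degree $1$ satisfying $\sum_km^k(\delta,\ldots,\delta)=0$. Operations between twisted complexes are obtained by inserting copies of $\delta$ in all possible ways.

At most $\ell-1$ consecutive copies of $\delta$ contribute. This has the following consequence, which we will use constantly:
\begin{equation}\label{eq:arity}
\text{arity $k$ on twisted complexes with $\ell$ layers uses only arities $\le\ell(k+1)-1$.}
\end{equation}
Thus, if $\cA$ is an $A_N$ category and $N\ge\ell(n+1)-1$, the twisted complexes with at most $\ell$ layers form an $A_n$ category $\Tw_\ell\cA$. An $A_N$ functor $\fF\colon\cA\to\cB$ induces an $A_n$ functor $\fF_*\colon\Tw_\ell\cA\to\Tw_\ell\cB$, which replaces $\delta$ by $\sum_k\fF^k(\delta,\ldots,\delta)$. If $N=\infty$, we write $\Tw\cA$ for the union of the $\Tw_\ell\cA$. A closed morphism $f$ between twisted complexes with $\ell$ and $\ell'$ layers has a formal cone $\Cone(f)$ with $\ell+\ell'$ layers.

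For $N\ge7$, an $A_N$ category $\cA$ is \emph{pretriangulated} if all shifts of its objects and all cones of its closed morphisms are isomorphic in $H^0(\Tw_2\cA)$ to objects of $\cA$. For $N\ge13$, the triangles $X\to Y\to\Cone(f)\to X[1]$ then make $H^0(\cA)$ triangulated \cite[Theorem 1.2]{RVdB}. An \emph{$A_N$ enhancement} of $\cT$ is such an $\cA$ together with an exact equivalence $H^0(\cA)\cong\cT$.

Two $A_n$ categories are \emph{$A_n$ equivalent} if they are connected by a zigzag of $A_n$ functors inducing equivalences on $H$. Let $n\ge7$. For an $A_n$ functor $\fF$, the functor $\fF_*$ sends the triangle of $f$ to the triangle of $\fF^1(f)$. If $H(\fF)$ is an equivalence, then by the five lemma $\fF_*$ induces an equivalence between the cohomology categories of shifts and cones. So $A_n$ functors between pretriangulated categories are exact on $H^0$, and being pretriangulated is invariant under $A_n$ equivalence.

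We use \cite[Theorem A]{COS} in the following form. Every cohomologically unital $A_\infty$ category is quasi-equivalent to a dg category. A zigzag of $A_\infty$ functors and inverted quasi-equivalences between strictly unital $A_\infty$ categories defines a strictly unital $A_\infty$ functor, unique up to $\approx$, compatibly with composition.

\subsection{Weighted $A_n$ categories}

\begin{definition}
An $A_n$ category $\cC$ is \emph{weighted} if every $\cC(X,Y)$ is a finite direct sum of graded subspaces $\cC(X,Y)_w$, with $w\in\ZZ$, and the operations do not lower weights. This means that $m^k$ sends elements of weights $w_1,\ldots,w_k$ to a sum of elements of weight at least $w_1+\cdots+w_k$. Weighted $A_n$ functors are defined in the same way. The \emph{excess} of a non-zero element of degree $j$ and weight $w$ is $j-w$.
\end{definition}

The part of $m^1$ which preserves weights is a differential. We denote the resulting complex by $\gr\,\cC(X,Y)$.

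\begin{lem}\label{lem:transfer}
Let $\cC$ be a weighted $A_n$ category. There is a weighted $A_n$ category $\overline\cC$ with the same objects and with
\[
\overline\cC(X,Y)=H(\gr\,\cC(X,Y))
\]
as bigraded vector spaces. It comes with weighted $A_n$ functors $\iota\colon\overline\cC\to\cC$ and $\pi\colon\cC\to\overline\cC$ which induce mutually inverse isomorphisms on $H$.
\end{lem}

\begin{proof}
Choose a contraction of each $\gr\,\cC(X,Y)$ onto its cohomology which preserves weights. The remaining part of $m^1$ strictly raises weights, and only finitely many weights occur. So the homological perturbation lemma applies. It gives a differential on $\overline\cC(X,Y)$ and a contraction of $\cC(X,Y)$ onto this complex, and none of these maps lowers weights.

Now apply the homotopy transfer formulas \cite{Ma}. They express the operations of $\overline\cC$ and the components of $\iota$ and $\pi$, in arity $k$, as sums of composites of the contraction and of $m^2,\ldots,m^k$. Hence these maps are defined for $k\le n$, satisfy the relations in this range, and do not lower weights.
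\end{proof}

\begin{lem}\label{lem:extend}
Let $s\ge0$.
\begin{itemize}
\item[(i)] Let $\cC$ be a weighted $A_n$ category in which all excesses lie in $[-s,0]$. If $n\ge s+3$, then setting $m^k=0$ for $k>n$ makes $\cC$ an $A_\infty$ category.
\item[(ii)] Let $\cC$ and $\cD$ be weighted $A_\infty$ categories, with all excesses $\le0$ in $\cC$ and all excesses $\ge-s$ in $\cD$. A weighted $A_n$ functor $\fF\colon\cC\to\cD$ has $\fF^k=0$ for $k>s+1$. If $n\ge s+2$, then setting $\fF^k=0$ for $k>n$ makes $\fF$ an $A_\infty$ functor.
\end{itemize}
\end{lem}

\begin{proof}
A multilinear map of degree $r$ which does not lower weights sends elements of excess $\le0$ to sums of elements of excess $\le r$. So it vanishes if $r<-s$.

In (i), every term of the relation with $k$ inputs has degree $3-k$. Hence this relation is trivial for $k>s+3$, and the other relations hold by assumption. In (ii), $\fF^k$ has degree $1-k$, and every term of the relation with $k$ inputs has degree $2-k$. We conclude in the same way.
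\end{proof}

\subsection{$c$-generators}

Let $G$ be an object of a triangulated category $\cT$. We write $H^i(X):=\Hom(G,X[i])$. We denote by $\gen{[p,q]}$ the smallest strictly full additive subcategory which contains $G[-i]$ for $p\le i\le q$ and is closed under extensions and direct summands. The subcategories $\gen{\le q}$ and $\gen{\ge p}$ are defined similarly. Thus $G$ is a classical generator if and only if every object lies in some $\gen{[p,q]}$.

\begin{definition}\label{def:gen}
Let $c\ge1$ be an integer. A classical generator $G$ of $\cT$ is a \emph{$c$-generator} if the following hold.
\begin{itemize}
\item[(G1)] The space $H^i(G)$ has countable dimension for all $i$ and vanishes for $|i|>c$.
\item[(G2)] Every $X\in\gen{\le0}$ fits into a distinguished triangle $X_0\to X\to D$ such that $D\in\gen{\le-1}$ and $X_0\to X$ factors through an object $E\in\gen{[-c,c]}$.
\end{itemize}
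We say that $G$ has \emph{length at most $d$} if $E$ can always be chosen to be an iterated extension of $d$ finite direct sums of objects $G[i]$ with $|i|\le c$.
\end{definition}

Since (G2) only asks for a factorization, it makes no difference to allow direct summands of such iterated extensions. By (G1), $H^*(X)$ has countable dimension for every $X\in\cT$.

\begin{prop}\label{prop:neeman}
Let $\cD$ be a weakly approximable triangulated category in the sense of \cite{N1}. Let $G$ be a compact generator such that $H^i(G)$ has countable dimension for all $i$ and vanishes for $i\ll0$. Then $G$ is a $c$-generator of the subcategory of compact objects, for some $c$. It has finite length if $\cD$ is approximable.
\end{prop}

\begin{proof}
We use an overline to indicate that arbitrary coproducts are also allowed in the construction of $\gen{I}$, for an interval $I$. Weak approximability can be tested with any compact generator and the t-structure that it generates \cite[Section 2]{N1}. So $H^i(G)=0$ for $i\gg0$, and there is a $c$ such that every $X\in\gen{\le0}$ fits into a triangle $E'\to X\to D'$ with $E'\in\overline{\langle G\rangle}{}^{[-c,c]}$ and $D'\in\overline{\langle G\rangle}{}^{\le-1}$. In the approximable case, $E'$ is built with a bounded number of extensions.

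A morphism from a compact object to an object of $\overline{\langle G\rangle}{}^{I}$ factors through an object of $\gen{I}$, with the same bound on the number of extensions \cite[Section 1]{N2}. So $X\to D'$ factors through some $D\in\gen{\le-1}$. The fibre $X_0\to X$ of $X\to D$ then factors through $E'$, and hence through an object $E$ as in (G2). Enlarging $c$, we also get (G1).
\end{proof}

This covers the first and the third class of examples in the introduction. Indeed, for a noetherian scheme $X$ and a closed subset $Z$, the category $\cD_{\mathrm{qc},Z}(X)$ is weakly approximable \cite[Theorem 3.2]{N3}. The derived category of a dg algebra without positive cohomology is approximable \cite[Section 3]{N1}. In the next two cases the constants are explicit.

\begin{prop}\label{prop:schemes}
Let $X$ be a quasi-projective scheme of dimension $e\ge1$. Choose a finite morphism from a projective closure of $X$ to $\PP^e$, and let $L$ be the pullback of $\mathcal{O}(1)$ to $X$. Then $G=\bigoplus_{i=0}^eL^{i}$ is a $2e$-generator of $\Perf(X)$, of length at most $(e+1)^2$.
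\end{prop}

\begin{proof}
By Beilinson's resolution, every line bundle on $\PP^e$ has a left or a right resolution with $e+1$ terms which are sums of $\mathcal{O},\ldots,\mathcal{O}(e)$. So every $L^m$ lies in $\gen{[-e,e]}$, and $e+1$ layers suffice to build it.

As $L$ is ample, a perfect complex with cohomology sheaves in degrees $\le q$ has a resolution, in degrees $\le q$, by finite sums of powers of $L$. Being perfect, it is a direct summand of a finite brutal truncation of this resolution. So it lies in $\gen{\le q+e}$. In particular $G$ is a classical generator. Condition (G1) follows from Grothendieck's vanishing theorem and from the \v{C}ech complex.

An object $F\in\gen{\le0}$ has such a resolution with $q=0$. Let $E\to F$ be its brutal truncation to the degrees $\ge-e$. Then $E\in\gen{[-2e,e]}$, and $(e+1)^2$ layers suffice to build it. The cone is perfect with cohomology sheaves in degrees $\le-e-1$, so it lies in $\gen{\le-1}$.
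\end{proof}

\begin{prop}\label{prop:strong}
Assume that $\bigoplus_iH^i(G)$ is finite dimensional and concentrated in degrees $[-a,a]$, with $a\ge1$. Assume that every object of $\cT$ is a direct summand of an iterated extension of $d$ finite sums of shifts of $G$. Then $G$ is a $da$-generator of length at most $d$.
\end{prop}

\begin{proof}
Call an object \emph{free in degrees $I$} if it is a finite sum of objects $G[-i]$ with $i\in I$. Let $X\in\gen{\le0}$ and set $X^{(0)}=X$. Define triangles $F_j\to X^{(j)}\to X^{(j+1)}$, where the first arrow is the evaluation from $F_j=\bigoplus_iH^i(X^{(j)})\otimes G[-i]$. We have $H^i(X)=0$ for $i>a$, and $H^i(X^{(j+1)})\subseteq H^{i+1}(F_j)$. So $F_j$ is free in degrees $\le(j+1)a$.

The maps $X^{(j)}\to X^{(j+1)}$ vanish on $H^*$, so $X\to X^{(d)}$ is zero by the ghost lemma. Hence $X$ is a direct summand of an object $B$ which is an iterated extension of $d$ objects free in degrees $\le u:=da$.

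We claim that, for any $u$, $p$ and $d$ and any such $B$, there is a triangle $E\to B\to D$ where $D\in\gen{\le p-1}$ and $E$ is an iterated extension of $d$ objects free in degrees $[p-(d-1)a,u]$. This is clear for $d=1$. In general, take a triangle $B'\to B\to F$ in which $B'$ has $d-1$ layers and $F=F^{\ge p}\oplus F^{<p}$ is free. By induction, applied with $p-a$ in place of $p$, there is a triangle $E'\to B'\to D'$. Since $H^i(D')=0$ for $i\ge p$, the morphism $F^{\ge p}[-1]\to B'$ lifts to $E'$. The $3\times3$ lemma now gives the required triangle, with $E$ an extension of $F^{\ge p}$ by $E'$ and $D$ an extension of $F^{<p}$ by $D'$.

Take $p=0$, and let $X_0\to X$ be the fibre of $X\to B\to D$. The composite $X_0\to X\to B$ factors through $E$. Composing with a retraction $B\to X$, we see that $X_0\to X$ does too.
\end{proof}

\section{Filtrations in an $A_N$ enhancement}\label{sec:filt}

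The conclusions of Theorems \ref{thm:A} and \ref{thm:B} do not change if all categories and functors are replaced by their opposites. It is convenient to make this replacement. So, in their proofs, we assume that $G$ is a classical generator satisfying (G1) and the following dual of (G2).
\begin{itemize}
\item[(G2$'$)] Every $C\in\gen{\ge0}$ fits into a distinguished triangle $D\to C\to C_0$ such that $D\in\gen{\ge1}$ and $C\to C_0$ factors through an object $E\in\gen{[-c,c]}$.
\end{itemize}
Throughout this section $\cA$ is an $A_N$ enhancement of $\cT$, with $N\ge31$.

\subsection{Telescopes}

By \eqref{eq:arity}, $\Tw_8\cA$ is an $A_3$ category. So $\cK:=H^0(\Tw_8\cA)$ is a category with shifts, and it contains $\cT$ as a full subcategory. We extend the notation $H^i(Z)=\Hom(G,Z[i])$ to $\cK$; these spaces have countable dimension. The category $\cK$ need not be triangulated, and we will use only the following three properties.

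\begin{itemize}
\item[(K1)] A formal cone which has at most $8$ layers gives long exact sequences of morphism spaces in both variables. In particular, $\Hom(-,Z)$ is a cohomological functor on $\cT$ for every $Z\in\cK$.
\item[(K2)] A morphism in $\cK$ which induces an isomorphism on $H^*$ is an isomorphism.
\end{itemize}
The first holds because a complex of morphisms into or out of a formal cone is, up to shift, a cone of complexes. For the second, note that such a morphism induces an isomorphism on $\Hom(W,-)$ for $W\in\cT$, because $G$ is a classical generator. The same follows when $W$ is a formal sum, and then for all $W\in\cK$ by induction on the number of layers.

Given closed morphisms $f_r\colon C_r\to C_{r+1}$ in $\cA$, for $r\ge1$, their \emph{telescope} is
\[
\Tel(C_r):=\Cone\Bigl(\,\bigoplus_rC_r\xrightarrow{\;f-\id\;}\bigoplus_rC_r\Bigr)\in\Tw_2\cA.
\]
The definition of morphisms between formal sums gives the third property.
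\begin{itemize}
\item[(K3)] For $C\in\cT$ we have $\Hom(C,\Tel(C_r))=\varinjlim\Hom(C,C_r)$. For $Z\in\cK$ there is an exact sequence
\[
0\to{\varprojlim}^1\Hom(C_r,Z[-1])\to\Hom(\Tel(C_r),Z)\to\varprojlim\Hom(C_r,Z)\to0.
\]
\end{itemize}

We call $\Tel(C_r)$ an \emph{$i$-telescope} if $C_1$ and the cones of all the $f_r$ lie in $\gen{\ge i}$.

\begin{lem}\label{lem:vanish}
Let $Y$ be an $i$-telescope, and let $Z\in\cK$ satisfy $H^j(Z)=0$ for $j\ge i$. Then $\Hom(Y,Z)=0$.
\end{lem}

\begin{proof}
We have $\Hom(C,Z)=0$ for all $C\in\gen{\ge i}$. Taking $C=C_r$, we see that the limit in (K3) vanishes. Taking for $C$ the cone of $f_r$, we see that $\Hom(C_{r+1},Z[-1])\to\Hom(C_r,Z[-1])$ is surjective. So the term $\varprojlim^1$ vanishes as well.
\end{proof}

\begin{lem}\label{lem:trunc}
For every $Z\in\cK$ and $i\in\ZZ$, there is an $i$-telescope $Y$ with a morphism $Y\to Z$ such that $H^j(Y)\to H^j(Z)$ is surjective for $j=i$ and bijective for $j>i$.
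\end{lem}

\begin{proof}
We construct a sequence $0=C_1\to C_2\to\cdots$ in $\cT$ with compatible morphisms $C_r\to Z$. Each step is of one of two kinds.
\begin{itemize}
\item[(a)] Given a class in $H^j(Z)$ with $j\ge i$, set $C_{r+1}=C_r\oplus G[-j]$ and map the new summand to $Z$ by this class.
\item[(b)] Given a class in the kernel of $H^j(C_r)\to H^j(Z)$ with $j>i$, let $C_{r+1}$ be the cone of the corresponding morphism $G[-j]\to C_r$. The morphism to $Z$ extends to $C_{r+1}$ by (K1).
\end{itemize}
In both cases the cone of $C_r\to C_{r+1}$ lies in $\gen{\ge i}$.

All the spaces involved have countable dimension. So we can order the steps in such a way that (a) is applied to every element of a basis of each $H^j(Z)$, and (b) is eventually applied to the image of every element of a basis of each kernel. By (K3), the morphisms $C_r\to Z$ come from a morphism $\Tel(C_r)\to Z$, and this has the required properties.
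\end{proof}

If $Z$ has at most $6$ layers, the conclusion says that $H^j(\Cone(Y\to Z))=0$ for $j\ge i$.

\subsection{The filtration of an object}

Let $\cP$ be the class of objects $P\in\Tw_4\cA$ with the following two properties:
\begin{itemize}
\item $H^j(P)=0$ for $j>0$;
\item $\Hom(P,Z)=0$ for every $Z\in\cK$ such that $H^j(Z)=0$ for $j\ge0$.
\end{itemize}
It is closed under finite direct sums.

\begin{prop}\label{prop:filtration}
For every $X\in\cA$ there are integers $p\le q$ and closed morphisms
\[
0=Y^{q+1}\to Y^q\to\cdots\to Y^{p+1}\to Y^p
\]
in $\Tw_2\cA$, such that $Y^p\cong X$ in $\cK$ and $P^i:=\Cone(Y^{i+1}\to Y^i)[i]$ lies in $\cP$ for $p\le i\le q$.
\end{prop}

\begin{proof}
Choose $p\le q$ such that $X\in\gen{\ge p}$ and $H^j(X)=0$ for $j>q$. For $p\le i\le q+1$, choose an $i$-telescope $Y^i\to X$ as in Lemma \ref{lem:trunc}. We can take $Y^{q+1}=0$, and for $Y^p$ the telescope of the constant sequence $X$.

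Since $Y^{i+1}$ is also an $i$-telescope, $\Hom(Y^{i+1},\Cone(Y^i\to X))=0$ by Lemma \ref{lem:vanish}. So $Y^{i+1}\to X$ lifts to a morphism $Y^{i+1}\to Y^i$ in $\cK$, which we represent by a closed morphism. It is surjective on $H^{i+1}$ and bijective on $H^j$ for $j>i+1$. Hence $H^j(P^i)=0$ for $j>0$.

Finally, $P^i$ is an extension of the $0$-telescopes $Y^i[i]$ and $Y^{i+1}[i+1]$. So the second property follows from Lemma \ref{lem:vanish}.
\end{proof}

The length $q-p$ is unbounded as $X$ varies. What matters is that the number of layers is bounded.

\subsection{Bounds for the graded pieces}

The next lemma is the only place where (G2$'$) is used.

\begin{lem}\label{lem:bounded}
Every $P\in\cP$ is isomorphic in $\cK$ to a telescope $\Tel(E_r)$ with $E_r\in\gen{[-c,c]}$. If $G$ has length at most $d$, each $E_r$ can be chosen to be an iterated extension of $d$ finite sums of objects $G[i]$ with $|i|\le c$.
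\end{lem}

\begin{proof}
We first show that every morphism from an object of $\cT$ to $P$ factors through an object $E$ of the stated form. Take $Y\to P$ as in Lemma \ref{lem:trunc}, with $i=0$. Its cone has at most $6$ layers and has $H^j=0$ for $j\ge0$. So the morphism from $P$ to this cone vanishes, and $\id_P$ factors through $Y$. By (K3), the given morphism then factors through some $C\in\gen{\ge0}$.

Take a triangle $D\to C\to C_0$ as in (G2$'$). We have $\Hom(D,P)=0$, because $D\in\gen{\ge1}$ and $H^j(P)=0$ for $j\ge1$. So $C\to P$ factors through $C\to C_0$, and hence through $E$.

Now repeat the construction in the proof of Lemma \ref{lem:trunc} for $Z=P$, with two changes. Steps (a) and (b) are applied in all degrees $j$. After each step, the morphism to $P$ is factored through an object $E$ as above, and $E$ is taken as the next term of the sequence. We obtain a morphism $\Tel(E_r)\to P$ which is bijective on $H^*$. It is an isomorphism by (K2).
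\end{proof}

\begin{prop}\label{prop:range}
Let $P,P'\in\cP$.
\begin{itemize}
\item[(i)] $\Hom(P,P'[j])=0$ unless $-3c\le j\le0$.
\item[(ii)] Let $\fF\colon\cA\to\cB$ be an $A_N$ functor to a pretriangulated $A_\infty$ category, such that $H^j\cB(\fF G,\fF G)=0$ for $j<-b$. Then $\Hom(\fF_*P,\fF_*P'[j])=0$ for $j<-b-2c$.
\end{itemize}
\end{prop}

\begin{proof}
The vanishing for $j>0$ in (i) is immediate from the definition of $\cP$. Write $P\cong\Tel(E_r)$ and $P'\cong\Tel(E'_r)$ as in Lemma \ref{lem:bounded}. By (G1), $\Hom(E,E'[j])=0$ for $E,E'\in\gen{[-c,c]}$ and $j<-3c$. The first part of (K3) gives $\Hom(E_r,P'[j])=0$ for $j<-3c$, and the second part completes the proof of (i).

For (ii), note that $\fF_*$ preserves isomorphisms and that $\fF_*\Tel(E_r)=\Tel(\fF E_r)$. Since $H^0(\fF)$ is exact, $\fF E_r$ and $\fF E'_r$ lie in $\langle\fF G\rangle^{[-c,c]}$. So the same argument applies in $H^0(\Tw\cB)$.
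\end{proof}

\section{From $A_N$ to $A_\infty$}\label{sec:A}

In this section we turn the filtrations of Proposition \ref{prop:filtration} into weights, and deduce Theorem \ref{thm:A} from Lemma \ref{lem:extend}.

\subsection{A weighted model}\label{subsec:model}

Let $\cA$ be an $A_N$ enhancement of $\cT$, and let $n\ge7$ satisfy $N\ge4n+3$. We allow $n=N=\infty$. For every $X\in\cA$, fix closed morphisms $u\colon Y^{i+1}\to Y^i$ as in Proposition \ref{prop:filtration}, and set
\[
\widehat X:=\Cone\Bigl(\,\bigoplus_{i=p+1}^qY^i\xrightarrow{\;u-\id\;}\bigoplus_{i=p}^qY^i\Bigr)\in\Tw_4\cA.
\]
The quotient of $\widehat X$ by the subcomplex $Y^p$ is the cone of a morphism which is triangular with $-\id$ on the diagonal. So this quotient has $H^*=0$, and $\widehat X\cong Y^p\cong X$ in $\cK$ by (K2).

Give weight $i$ to the summand $Y^i$ of $\widehat X$ coming from the target, and weight $i-1$ to the summand $Y^i[1]$ coming from the source. A morphism from a summand of weight $i$ to a summand of weight $i+w$ is said to have weight $w$. The twisted differential of $\widehat X$ is then $\delta_0+\delta_1$. Here $\delta_1$ consists of the components $-\id$ and has weight $1$, while $\delta_0$ consists of $u$ and the differentials of the $Y^i$ and has weight $0$. Moreover,
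\begin{equation}\label{eq:gr}
(\widehat X,\delta_0)=\bigoplus_{i=p}^qP^i[-i],
\end{equation}
where $P^i[-i]$ has weight $i$.

Let $\widehat\cA$ have the same objects as $\cA$, with $\widehat\cA(X,X'):=\Tw_4\cA(\widehat X,\widehat{X'})$. It is an $A_n$ category by \eqref{eq:arity}. It is weighted, because inserting $\delta_0$ or $\delta_1$ does not lower weights. Let $\cA^+$ be the full subcategory of $\Tw_4\cA$ on the objects which are isomorphic to objects of $\cA$. Applying Lemma \ref{lem:transfer} to $\widehat\cA$, we get a weighted $A_n$ category, which we call $\overline\cA$, and $A_n$ equivalences
\begin{equation}\label{eq:zigzag}
\overline\cA\xrightarrow{\;\iota\;}\widehat\cA\longrightarrow\cA^+\longleftarrow\cA.
\end{equation}

\begin{lem}\label{lem:excess}
All excesses in $\overline\cA$ lie in $[-3c,0]$.
\end{lem}

\begin{proof}
The differential of $\gr\,\widehat\cA(X,X')$ is computed using $\delta_0$ alone. Let $P'^i$ be the objects attached to $X'$. By \eqref{eq:gr}, the part of $\overline\cA(X,X')$ of degree $j$ and weight $w$ is
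\[
\bigoplus_i\Hom(P^i,P'^{\,i+w}[j-w]).
\]
By Proposition \ref{prop:range}(i), it vanishes unless $-3c\le j-w\le0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

(i) Take $n=3c+5$, so that $n\ge7$ and $N\ge4n+3$. By Lemmas \ref{lem:excess} and \ref{lem:extend}(i), the $A_n$ category $\overline\cA$ extends to an $A_\infty$ category. By \eqref{eq:zigzag} and Section \ref{subsec:An}, this $A_\infty$ category is cohomologically unital and pretriangulated, and $H^0(\overline\cA)\cong H^0(\cA)\cong\cT$ as triangulated categories. Any dg category quasi-equivalent to $\overline\cA$ is the required enhancement.

\smallskip

(ii) Now $\cA$ is an $A_\infty$ category, so \eqref{eq:zigzag} is a zigzag of quasi-equivalences of $A_\infty$ categories. We fix it independently of $\fF$. Take $n=b+2c+5$, so that $n\ge7$ and $N\ge4n+3$.

Let $\cC$ be the $A_\infty$ category with the same objects as $\cA$ and with
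\[
\cC(X,X'):=\Tw_4\cB(\fF_*\widehat X,\fF_*\widehat{X'}).
\]
The summands of $\fF_*\widehat X$ inherit weights from those of $\widehat X$. The twisted differential of $\fF_*\widehat X$ is $\sum_k\fF^k(\delta_0+\delta_1,\ldots,\delta_0+\delta_1)$. Its components have non-negative weights, and its component of weight $0$ is $\sum_k\fF^k(\delta_0,\ldots,\delta_0)$. The latter is the twisted differential of $\bigoplus_i\fF_*P^i[-i]$. So $\cC$ is weighted, and $\fF_*\colon\widehat\cA\to\cC$ is a weighted $A_n$ functor.

Let $\pi\colon\cC\to\overline\cC$ be the weighted $A_\infty$ functor of Lemma \ref{lem:transfer}. The part of $\overline\cC(X,X')$ of degree $j$ and weight $w$ is
\[
\bigoplus_i\Hom(\fF_*P^i,\fF_*P'^{\,i+w}[j-w]).
\]
By Proposition \ref{prop:range}(ii), all excesses in $\overline\cC$ are at least $-b-2c$. By Lemmas \ref{lem:excess} and \ref{lem:extend}(ii), the weighted $A_n$ functor $\pi\circ\fF_*\circ\iota$ therefore extends by zero to an $A_\infty$ functor $\fH\colon\overline\cA\to\overline\cC$.

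Define $\cB^+\subseteq\Tw_4\cB$ in the same way as $\cA^+$. As $\fF_*\widehat X\cong\fF X$, we have a zigzag of $A_\infty$ functors
\[
\cA\longrightarrow\cA^+\longleftarrow\widehat\cA\xleftarrow{\;\iota\;}\overline\cA\xrightarrow{\;\fH\;}\overline\cC\xleftarrow{\;\pi\;}\cC\longrightarrow\cB^+\longleftarrow\cB,
\]
in which the arrows pointing left are quasi-equivalences. It defines an $A_\infty$ functor $\widetilde\fF\colon\cA\to\cB$. We have $H(\fH)=H(\pi)\circ H(\fF_*)\circ H(\iota)$, and $\fF_*\colon\cA^+\to\cB^+$ extends $\fF$. Hence $H(\widetilde\fF)\cong H(\fF)$.

Suppose now that $\fF$ is an $A_\infty$ functor. Then $\pi\circ\fF_*\circ\iota$ is a weighted $A_\infty$ functor. Its components of arity greater than $n$ vanish by Lemma \ref{lem:extend}(ii), so it equals $\fH$. It follows that $\widetilde\fF\approx\fF$. On the other hand, the zigzag above depends only on the components of $\fF$ of arity at most $N$. So two $A_\infty$ functors which agree up to arity $N$ are isomorphic to the same $\widetilde\fF$.

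\smallskip

(iii) Let $\fF$ be an $A_N$ functor between two $A_\infty$ enhancements such that $H(\fF)$ is an equivalence. Then (ii) applies with $b=c$, and $\widetilde\fF$ is a quasi-equivalence. The converse follows from \cite[Theorem A]{COS}. \qed

\subsection{Fourier--Mukai functors}

We equip categories of sheaves with their standard enhancements.

\begin{cor}\label{cor:FM}
Let $X$ and $Y$ be quasi-projective schemes with $\dim X=e\ge1$, and let $G$ be as in Proposition \ref{prop:schemes}. Let $\Phi\colon\Perf(X)\to\cD^b(\mathrm{coh}\,Y)$ be an exact functor. Choose $t\in\ZZ$ and $b\ge0$ such that the cohomology sheaves of $\Phi(G)$ lie in degrees $[t,t+b]$. Then $\Phi$ is isomorphic to a Fourier--Mukai functor with kernel in $\cD_{\mathrm{qc}}(X\times Y)$ if and only if it lifts to an $A_N$ functor for $N=4b+16e+24$.
\end{cor}

\begin{proof}
An exact functor is of Fourier--Mukai type if and only if it lifts to a morphism in the homotopy category of dg categories \cite{To1,LS}, that is, to an $A_\infty$ functor. We have $\Hom(\Phi(G),\Phi(G)[j])=0$ for $j<-b$. So Theorem \ref{thm:A}(ii) applies, with $c=2e$.
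\end{proof}

The following example, taken from \cite{RVdB}, shows that the bound in Theorem \ref{thm:A}(ii) has the correct order of growth in $b$.

\begin{ex}\label{ex:sharp}
Let $\K=\mathbb{Q}$ and $K=\mathbb{Q}(x_1,\ldots,x_r)$, with $r\ge3$. The category $\cA$ of finite dimensional graded $K$-vector spaces is an enhancement of $\Perf(K)$, and $K$ is a $1$-generator. Let $\eta=\partial_1\wedge\cdots\wedge\partial_r$, regarded as a Hochschild cocycle of $K$. Its cohomology class is not zero.

Let $K_\eta=K\oplus K\varepsilon$ be the square-zero extension with $\deg\varepsilon=2-r$, whose only higher product is $m^r=\varepsilon\eta\colon K^{\otimes r}\to K\varepsilon$. The inclusion $K\to K_\eta$ is an $A_{r-1}$ morphism. It defines an $A_{r-1}$ functor $\cA\to\Tw K_\eta$, for which $b=r-2$. No $A_\infty$ morphism $K\to K_\eta$ induces the inclusion, because its component of arity $r-1$ would make $\eta$ a coboundary. So the conclusion of Theorem \ref{thm:A}(ii) fails for $c=1$ and $N=b+1$.
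\end{ex}

\section{Finite determinacy of the algebra of a generator}\label{sec:B}

We now assume that $G$ has length at most $d$. The idea is to recover $A$ as the endomorphism algebra of a module over an $A_\infty$ algebra which has only finitely many products.

\subsection{Proof of Theorem \ref{thm:B}}

Isomorphisms of minimal $A_\infty$ structures preserve agreement up to a given arity. So we may choose the minimal model, and we assume that the enhancement $\cA$ is minimal and strictly unital with $\cA(G,G)=A$. Then $\Tw A$ is a full subcategory of $\Tw\cA$. As in Section \ref{sec:filt}, we pass to opposite categories.

Apply Proposition \ref{prop:filtration} to $X=G$, and set $P=\bigoplus_iP^i\in\cP$. Then $G$ lies in the thick subcategory of $H^0(\Tw\cA)$ generated by $P$. By Lemma \ref{lem:bounded}, $P$ is a telescope of objects $E_r$, each of which is isomorphic to a twisted complex over $A$ with $d$ layers. Replacing $P$ by an isomorphic object, we may thus assume that $P\in\Tw_{2d}A$. We have
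\begin{equation}\label{eq:ranges}
\Hom(P,P[j])=0\ \text{ for }j\notin[-3c,0],\qquad H^j(P)=0\ \text{ for }j\notin[-2c,0].
\end{equation}
The first statement is Proposition \ref{prop:range}(i). The second holds because $P\in\cP$ and $H^j(E_r)=0$ for $j<-2c$.

Let $A'$ be an $A_\infty$ structure which agrees with $A$ up to arity $6d(c+1)$. The equation for the twisted differential of $P$ involves only arities less than $2d$. So $P$ is also a twisted complex over $A'$. Let $\cE\subseteq\Tw A$ and $\cE'\subseteq\Tw A'$ be the full subcategories with objects $G$ and $P$. They have the same morphism spaces. By \eqref{eq:arity}, their operations agree up to arity $3c+2$.

Transfer both structures to cohomology, using the same contractions. We get minimal $A_\infty$ categories $\cM$ and $\cM'$ whose operations agree up to arity $3c+2$. Since $A$ and $A'$ are minimal, $\cM(G,G)=A$ and $\cM'(G,G)=A'$ as $A_\infty$ algebras.

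Write $\Lambda=\cM(P,P)$ and $M=\cM(G,P)$. For $\lambda_i\in\Lambda$, $x\in M$ and $a\in A$, consider the operations
\begin{equation}\label{eq:three}
m^k(\lambda_k,\ldots,\lambda_1),\qquad m^k(\lambda_{k-1},\ldots,\lambda_1,x),\qquad m^k(\lambda_{k-2},\ldots,\lambda_1,x,a).
\end{equation}
Their values have degrees at most $2-k$, $2-k$ and $c+2-k$, respectively. By \eqref{eq:ranges}, all three vanish for $k>3c+2$, both in $\cM$ and in $\cM'$. Therefore the operations \eqref{eq:three} coincide in $\cM$ and $\cM'$ for all $k$.

The first two families show that $\cM$ and $\cM'$ define the same $A_\infty$ algebra $\Lambda$ and the same left $A_\infty$ module $M$ over it. Let $R$ be the opposite of the dg algebra of endomorphisms of this module. The right actions of $A$ and $A'$ on $M$ define $A_\infty$ morphisms
\[
\rho\colon A\to R,\qquad\rho'\colon A'\to R.
\]
Their linear parts are given by the third family in \eqref{eq:three}, so $\rho^1=\rho'^1$.

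We claim that $\rho$ is a quasi-isomorphism. Consider the contravariant functor $Z\mapsto\Tw A(Z,P)$ from $\Tw A$ to left modules over the endomorphism algebra of $P$. By the Yoneda lemma, it is bijective on $\Hom^*(Z,Z')$ when $Z'=P$. Since the functor is exact, the same holds for all $Z'$ in the thick subcategory generated by $P$. Taking $Z=Z'=G$ and passing to minimal models proves the claim.

Hence $\rho'$ is a quasi-isomorphism too. Composing it with a homotopy inverse of $\rho$, we get an $A_\infty$ morphism $A'\to A$ which induces the identity on cohomology. As $A$ and $A'$ are minimal, its linear part is the identity, and so it is an isomorphism. \qed

\subsection{Consequences}

The bound for quasi-projective schemes stated in the introduction follows from Theorem \ref{thm:B} and Proposition \ref{prop:schemes}. Since $c$ and $d$ do not depend on the enhancement, we also get the following.

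\begin{cor}
Let $\cT$ be an idempotent complete triangulated category with a $c$-generator $G$ of length at most $d$. An enhancement of $\cT$ is determined, up to quasi-equivalence, by the products of arity at most $6d(c+1)$ which it induces on $\Hom^*(G,G)$. In particular, if $\K$ is finite and $\cT$ is Hom-finite, then $\cT$ has only finitely many enhancements up to quasi-equivalence.
\end{cor}

\begin{proof}
As $\cT$ is idempotent complete and $G$ is a classical generator, an enhancement is quasi-equivalent to the category of perfect modules over a minimal model of the endomorphism algebra of $G$. Now apply Theorem \ref{thm:B}.
\end{proof}

\begin{remark}
Condition (G1) alone does not imply finite determinacy. Let $V$ have basis $1,x,y$ in degrees $0,1,2$. For $r\ge3$, give $V$ the strictly unital $A_\infty$ structure whose only non-zero product on $x$ and $y$ is $m^r(x,\ldots,x)=y$. It agrees with the trivial structure up to arity $r-1$. The two are not isomorphic, as they are distinguished by the $r$-fold Massey product of $x$.
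\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} A.\ Beilinson, \emph{On the derived category of perverse sheaves}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math.\ 1289, Springer (1987), 27--41.

\bibitem{Bo} M.\ Bondarko, \emph{Weight structures vs.\ t-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J.\ K-Theory 6 (2010), 387--504.

\bibitem{CNS} A.\ Canonaco, A.\ Neeman, P.\ Stellari, \emph{Uniqueness of enhancements for derived and geometric categories}, Forum Math.\ Sigma 10 (2022), e92.

\bibitem{COS} A.\ Canonaco, M.\ Ornaghi, P.\ Stellari, \emph{Localizations of the category of $A_\infty$ categories and internal Homs}, Doc.\ Math.\ 24 (2019), 2463--2492.

\bibitem{CS} A.\ Canonaco, P.\ Stellari, \emph{A tour about existence and uniqueness of dg enhancements and lifts}, J.\ Geom.\ Phys.\ 122 (2017), 28--52.

\bibitem{Ke} B.\ Keller, \emph{Bimodule complexes via strong homotopy actions}, Algebr.\ Represent.\ Theory 3 (2000), 357--376.

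\bibitem{LO} V.\ Lunts, D.\ Orlov, \emph{Uniqueness of enhancement for triangulated categories}, J.\ Amer.\ Math.\ Soc.\ 23 (2010), 853--908.

\bibitem{LS} V.\ Lunts, O.\ Schn\"urer, \emph{New enhancements of derived categories of coherent sheaves and applications}, J.\ Algebra 446 (2016), 203--274.

\bibitem{Ma} M.\ Markl, \emph{Transferring $A_\infty$ (strongly homotopy associative) structures}, Rend.\ Circ.\ Mat.\ Palermo (2) Suppl.\ 79 (2006), 139--151.

\bibitem{N1} A.\ Neeman, \emph{Triangulated categories with a single compact generator, and two Brown representability theorems}, arXiv:1804.02240.

\bibitem{N2} A.\ Neeman, \emph{Strong generators in $\mathbf{D}^{\mathrm{perf}}(X)$ and $\mathbf{D}^b_{\mathrm{coh}}(X)$}, Ann.\ of Math.\ 193 (2021), 689--732.

\bibitem{N3} A.\ Neeman, \emph{Bounded t-structures on the category of perfect complexes}, arXiv:2202.08861.

\bibitem{Pa} D.\ Pauksztello, \emph{A note on compactly generated co-t-structures}, Comm.\ Algebra 40 (2012), 386--394.

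\bibitem{RSVdB} A.\ Rizzardo, J.\ Symons, M.\ Van den Bergh, \emph{New examples of non-unique enhancements for triangulated categories}, arXiv:2603.25117.

\bibitem{RVdB} A.\ Rizzardo, M.\ Van den Bergh, \emph{A $k$-linear triangulated category without an enhancement}, Ann.\ of Math.\ 191 (2020), 393--437; arXiv:1801.06344.

\bibitem{RVdBN} A.\ Rizzardo, M.\ Van den Bergh, A.\ Neeman, \emph{An example of a non-Fourier--Mukai functor between derived categories of coherent sheaves}, Invent.\ Math.\ 216 (2019), 927--1004.

\bibitem{Sei} P.\ Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society (2008).

\bibitem{To1} B.\ To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent.\ Math.\ 167 (2007), 615--667.

\bibitem{To2} B.\ To\"en, \emph{Finitude homotopique des dg-alg\`ebres propres et lisses}, Proc.\ Lond.\ Math.\ Soc.\ 98 (2009), 217--240.

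\end{thebibliography}

\end{document}
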